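\documentclass[]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage{geometry}
\biboptions{numbers,sort&compress}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Scalar field dark matter with thermal symmetry breaking and an upper bound on its lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field with a negative, scale-invariant coupling to the Higgs doublet has been proposed as decaying dark matter. Its lifetime is fixed by its mass, up to an oscillation amplitude $x_{DM}$ that was taken to be of order unity. We compute this amplitude. Thermal Higgs fluctuations break the dark symmetry before the electroweak crossover, and the field then follows its minimum adiabatically. For a homogeneous field and prompt reheating we find $x_{DM}=0.040$. For an inhomogeneous field, real or gauged, we derive a sum rule for the abundance and bound it to all orders in the self-interaction, under an explicit condition on the fourth moments of the field. If the scalar is all of the dark matter, its lifetime obeys $\tau_\phi\le2.0\times10^{30}\,\A\,(\mathrm{keV}/m_\phi)^5$ s. Here $\A\simeq1.2$ for the homogeneous field, $\A\le1$ for any field with non-negative mean pressure, and $\A<3.5$ for fourth moments up to four times the largest Gaussian value. The model therefore has a minimum X-ray signal. At 7 keV, this exceeds the reported 3.5 keV line by more than an order of magnitude.
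\end{abstract}

\maketitle

The particle identity of dark matter (DM) remains unknown, and the Higgs doublet provides one of the few renormalizable links between a dark sector and the Standard Model (SM) \cite{Patt}. When this link is too feeble for thermal production, DM can still arise from the oscillations of a classical field. Cosme, Rosa and Bertolami \cite{CRB1,CRB2} gave an economical example, in which the Higgs field generates both the mass $m_\phi$ and the expectation value $\phi_0$ of a dark scalar. They took the field to emerge from the electroweak epoch with an amplitude $x_{DM}\phi_0$, and obtained a two-photon lifetime of $7\times10^{27}(7\,\mathrm{keV}/m_\phi)^5(x_{DM}/0.5)^2$ s. This matches the reported 3.5 keV line \cite{line} if $x_{DM}\simeq0.5$, but the calculation of $x_{DM}$ was left open. Later observations disfavor the line \cite{Dessert,XRISM}, and without $x_{DM}$ they cannot be turned into a test of the model.

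Several of the necessary ingredients are known in other settings. A negative portal coupling can keep a symmetry broken at high temperature \cite{thermal}, as noted for a 7 keV scalar in Ref.~\cite{Babu}. Thermal forces and adiabatic evolution have been studied for homogeneous fields with other Higgs couplings \cite{Batell,Henrich,ALP}. Closest to our work, Babichev, Gorbunov, Ramazanov and Vikman \cite{BGRV} proposed that a tachyonic thermal mass produces DM, and estimated the yield for a stable field with a bare mass (see also Refs.~\cite{Dankovsky,Redi}).

In this Letter, we show that this mechanism sets the abundance in the model of Ref.~\cite{CRB1}, and use it to eliminate $x_{DM}$. We first obtain the abundance in closed form in the homogeneous approximation used there. Since the field actually fragments, we then derive a nonlinear inequality that takes the place of particle number conservation for an inhomogeneous field. It requires one assumption about the fragmented state, Eq.~(\ref{hyp}), and leads to our main result, Eq.~(\ref{main}).

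The interactions of the dark scalar $\Phi$ with the Higgs doublet $\mathcal H$ and the Ricci scalar $R$ are:
\begin{equation}
-\mathcal L_{int}=-g^2|\Phi|^2|\mathcal H|^2+\lambda_\phi|\Phi|^4+V(\mathcal H)+\xi R|\Phi|^2~,\qquad |\Phi|^2=\phi^2/2~.\label{L}
\end{equation}
We treat both versions of the model that admit keV masses: a real field with a $\mathbb Z_2$ symmetry, and a gauged U(1) with coupling $q>\sqrt{2\lambda_\phi}$. In the vacuum, the expectation value, mass and Higgs mixing angle are:
\begin{equation}
\phi_0=\frac{g\mathrm v}{\sqrt{2\lambda_\phi}}~,\qquad m_\phi=g\mathrm v~,\qquad
\epsilon=\frac{g^2\phi_0\mathrm v}{m_h^2}=\frac{m_\phi\mathrm v}{m_h^2}\sqrt{\frac{g^4}{2\lambda_\phi}}~,\label{vac}
\end{equation}
with $\mathrm v=246.2$ GeV and $m_h=125.2$ GeV. The amplitude $x_{DM}$ is defined at the temperature $T=m_W$, where $g_{*S}=86.25$, through the final ratio of number density to entropy density:
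\begin{equation}
\frac{n_\phi}{s}=\frac{45}{4\pi^2g_{*S}}\frac{m_\phi x_{DM}^2\phi_0^2}{m_W^3}\simeq0.19\,x_{DM}^2\,\frac{g^3}{\lambda_\phi}~.\label{xdef}
\end{equation}
We adopt the cosmological history of Ref.~\cite{CRB1}. The field is heavy during inflation, $3/16<\xi\lesssim1$, its production by the inflaton is negligible, and reheating ends before the electroweak crossover. We consider $10\,\mathrm{eV}\lesssim m_\phi\lesssim100$ keV. Occupation numbers reach $1/\lambda_\phi$, so the dark sector may be treated classically.

Let $a$ be the scale factor and $\chi=a\phi$, and let primes denote derivatives with respect to conformal time $\eta$. For the real field, the equation of motion is:
\begin{equation}
\chi''-\nabla^2\chi-\mu^2\chi+\lambda_\phi\chi^3=0~,\qquad
\mu^2=a^2\left[g^2\av{|\mathcal H|^2}_T-\left(\xi-\tfrac16\right)R\right]~.\label{eom}
\end{equation}
The gauged theory similarly becomes the flat-space Abelian Higgs model with the same $\mu$. Above the crossover, the four Higgs components give $\av{|\mathcal H|^2}_T=T^2/6$ at leading order \cite{thermal}. This term was dropped in Ref.~\cite{CRB2} on the basis of an estimate $\av{h^2}\sim T^5/M_{Pl}^3$. That is the contribution of super-horizon modes alone, whereas the local operator in Eq.~(\ref{L}) couples to all thermal modes.

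In the radiation era $R\simeq0$, the product $aT$ is constant and $H=T^2/M_*$, where $M_*=7.1\times10^{17}$ GeV for $g_*=106.75$. Hence $\mu$ takes a constant value:
\begin{equation}
\mu_i=\frac{g\,aT}{\sqrt6}~,\qquad
\frac{\mu_i}{aH}\simeq\frac{1.2\times10^9\,\mathrm{GeV}}{T}\left(\frac{m_\phi}{\mathrm{keV}}\right)~.\label{mui}
\end{equation}
Long-wavelength fluctuations grow as $\exp(\mu_i\eta)$. Even vacuum fluctuations reach the minimum by $\mu_i\eta\sim\ln\lambda_\phi^{-1/2}\sim30$, that is, by $T\sim4\times10^7(m_\phi/\mathrm{keV})$ GeV for prompt reheating. The crossover at $T_c\simeq160$ GeV \cite{DOnofrio} thus only displaces an existing minimum, and it does so at a time when $\mu_i/aH\simeq7\times10^6(m_\phi/\mathrm{keV})$.

To follow the energy, we define:
\begin{gather}
U=\frac{\lambda_\phi}{4}\left(\chi^2-\chi_0^2\right)^2~,\qquad \chi_0^2=\frac{\mu^2}{\lambda_\phi}~,\qquad U_0=\frac{\mu^4}{4\lambda_\phi}~,\nonumber\\
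E=\av{\tfrac12\chi'^2+\tfrac12(\nabla\chi)^2+U}~,\qquad
P=\av{\tfrac12\chi'^2-\tfrac16(\nabla\chi)^2-U}~,\label{EP}
\end{gather}
where brackets are spatial averages. In the gauged model, $E$ and $P$ also include the gauge field terms displayed in Eq.~(\ref{ep}) below. We write $e=E/U_0$ for the energy in units of the barrier height and $w=P/E$ for the equation of state. The only explicit time dependence is in $\mu$, so that for either sign of $\mu^2$:
\begin{equation}
(E-U_0)'=-\tfrac12(\mu^2)'\av{\chi^2}~.\label{mono}
\end{equation}
During reheating $aT$ grows, while $a^2R$, averaged over inflaton oscillations, decreases. During and after the crossover $a^2\av{|\mathcal H|^2}_T$ grows. Thus $\mu^2$ never decreases, and $E-U_0$ never exceeds its value at the end of inflation.

This initial value is negligible for the modes that take part in symmetry breaking. The inflationary variance $\av{\phi^2}\simeq H_{inf}^2/(12\pi^2\sqrt{12\xi})$ is distributed as $k^3\,d\ln k$ up to $k_e=a_eH_{inf}$ \cite{CRB2}, and carries a conformal energy density of about $0.03\sqrt\xi\,k_e^4$. The limit $r<0.036$ on the tensor-to-scalar ratio \cite{BK} gives $k_e/aT\le(H_{inf}/M_*)^{1/2}<10^{-2}$ after reheating. Let us divide the modes at $k=10^{-4}aT\gg\mu_i$. The harder ones behave as free particles. Their yield is $n/s\lesssim10^{-9}$, against the required $4\times10^{-4}(\mathrm{keV}/m_\phi)$, and they shift $\mu_i^2$ by a negligible fraction of order $10^{-4}\lambda_\phi/g^2$. The softer ones carry at most $3\times10^{-16}(aT)^4$. The barrier is $U_0=(g^4/144\lambda_\phi)(aT)^4$, which exceeds $10^{-13}(aT)^4$ both for the couplings of Ref.~\cite{CRB1} and for those found below.

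The energy just before the crossover therefore satisfies:
\begin{equation}
e_i\le1~,\label{ei}
\end{equation}
whatever the duration of reheating, and $e\le1$ afterwards. Equality holds in Eq.~(\ref{ei}) for prompt reheating, $T_R\gg gM_*$. In that case the instability develops at constant $\mu$, where $E$ is exactly conserved however the field fragments.

We now evolve the energy through the crossover. Let $\gamma=\mu'/\mu$ and $Q=\av{\chi\chi'}$. Scale invariance gives $\mu\,\partial_\mu U=4U-\chi\,\partial_\chi U$, and Eq.~(\ref{eom}) gives $Q'=\av{\chi'^2-(\nabla\chi)^2-\chi\,\partial_\chi U}$. Inserting these in $E'=\mu'\av{\partial_\mu U}$, we find the exact relation:
\begin{equation}
E'=\gamma\left(E-3P+Q'\right)~.\label{trace}
\end{equation}
The same steps apply to the gauged model with covariant derivatives, since the Maxwell stress tensor is traceless. With $\tilde E=E-\gamma Q$, Eq.~(\ref{trace}) reads:
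\begin{equation}
\left(\ln\frac{\tilde E}{\mu}\right)'=-3\gamma\frac{P}{\tilde E}+(\gamma^2-\gamma')\frac{Q}{\tilde E}~.\label{log}
\end{equation}
From $\av U\le E$ we have $\av{\chi^2}\le(1+\sqrt e)\chi_0^2\le2\chi_0^2$. Together with $\av{\chi'^2}\le2E$, this gives:
\begin{equation}
|\gamma Q|\le4\kappa E~,\qquad \kappa\equiv\frac{\gamma}{\mu\sqrt e}~.\label{kappa}
\end{equation}
For an upper bound on the abundance, we need only consider times at which $E/\mu$ is at least $\mu_i^3/4\lambda_\phi$, so that $e\ge(\mu_i/\mu)^3$. The crossover extends over a few GeV \cite{DOnofrio}, which implies $\gamma\lesssim10^2aH$ and $\kappa\lesssim2\times10^{-5}(\mathrm{keV}/m_\phi)$. Afterwards $\mu\propto a$ and $\gamma=aH$, and the bound on $\kappa$ falls as $a^{-1/2}$. The terms containing $Q$ thus change the integral of Eq.~(\ref{log}) only at order $\kappa$. Dropping them, we obtain the sum rule:
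\begin{equation}
\A\equiv\left.\frac{\mu^3e}{\mu_i^3}\right|_{late}=e_i\exp\left(-3\int_{\mu_i}^{\mu_{late}}w\,\frac{d\mu}{\mu}\right)~,\label{sum}
\end{equation}
where ``late'' is any time in the radiation era at which the field has become a free non-relativistic gas.

At that stage $\mu=am_\phi/\sqrt2$ and $E=a^4\rho$, where $\rho$ is the energy density of the dark sector. It follows that $a^3\rho/m_\phi=\A\mu_i^3/(4\sqrt2\lambda_\phi)$. Dividing by the comoving entropy and comparing with Eq.~(\ref{xdef}), we find:
\begin{equation}
\frac{n_\phi}{s}\le\frac{\rho}{m_\phi s}=\frac{5\sqrt3}{32\pi^2g_*}\frac{g^3}{\lambda_\phi}\,\A~,\qquad
x_{DM}\le0.037\sqrt\A~.\label{yield}
\end{equation}
Both are equalities for the real field. In the gauged model, part of $\rho$ may reside in dark photons.

For a homogeneous field, $\A$ can be evaluated. The area enclosed by the orbit in the half-plane $\chi>0$ of phase space is an adiabatic invariant, and it equals $2\pi a^3n_\phi$ at late times. It is also conserved, up to terms of order $\kappa\ln\kappa$, when an orbit that visits both wells is captured by one of them, apart from an exponentially small set of phases \cite{separatrix}. Using $\chi'^2=2U_0[e-(x^2-1)^2]$ with $x=\chi/\chi_0$, we get:
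\begin{equation}
\A_{hom}(e_i)=\frac4\pi\int_0^\infty dx\,\left[e_i-(x^2-1)^2\right]_+^{1/2}~,\qquad
\A_{hom}(1)=\frac4\pi\int_0^{\sqrt2}dx\,x\sqrt{2-x^2}=\frac{8\sqrt2}{3\pi}\simeq1.20~,\label{hom}
\end{equation}
where the subscript $+$ denotes the positive part. Hence $x_{DM}=0.040$ for prompt reheating, and slower reheating can only lower it.

This value is insensitive to how we treated the inflationary fluctuations. If their whole variance is regarded as a homogeneous displacement $\phi_{inf}$ at rest, as in Ref.~\cite{CRB1}, then $e_i=1+72\lambda_\phi\phi_{inf}^2/(g^4M_*^2)$ for instantaneous reheating. With $\xi=1$, $r=0.01$ and the observed abundance, this gives $e_i\simeq1.04$ and $\A_{hom}\simeq1.3$.

A tachyonic instability, however, quickly turns the field into a collection of interacting waves \cite{Felder}. Equation~(\ref{sum}) remains valid for such a state, and immediately gives:
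\begin{equation}
\A\le1\qquad\mbox{if the time-averaged pressure is non-negative.}\label{A1}
\end{equation}
This covers a gas of free waves with any spectrum, and is saturated by a non-relativistic one with $e_i=1$. It also covers isolated long-lived lumps such as oscillons, for which $\int T^{ii}d^3x=(\int x^iT^{0i}d^3x)'$ averages to zero in the rest frame. The self-interaction about the minimum is attractive, though, so the pressure of a dense state may be negative. We must therefore bound it without expanding in the amplitude.

We start from the virial theorem, which is commonly used to find the equation of state of an oscillating field \cite{Turner,Mansour}. We treat the gauged model in unitary gauge, the real field being the case $A_\mu=0$. Topological defects are discussed separately below. Define:
\begin{equation}
y=\frac{\chi}{\chi_0}-1~,\qquad Z=\frac{q^2\chi_0^2\bm A^2}{U_0}~,\qquad Z_0=\frac{q^2\chi_0^2A_0^2}{U_0}~,\qquad
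S=\av{y^4+y^2(Z+Z_0)}~.
\end{equation}
From here on, brackets also include an average over a time $(\mu\sqrt\kappa)^{-1}$. Our assumption is that, from the crossover until the late time in Eq.~(\ref{sum}), there is a constant $\beta$ such that:
\begin{equation}
S\le\beta e^2~,\qquad\beta<1~.\label{hyp}
\end{equation}

In units of $U_0$, let $K$ and $G$ be the mean kinetic and gradient energies of $\chi$, and let $K_A$ and $G_A$ be the electric and magnetic energies. The remaining contributions are $u=\av{y^2(2+y)^2}$, $W=\frac12\av{(1+y)^2Z}$ and $W_0=\frac12\av{(1+y)^2Z_0}$. With $p=P/U_0$, we have:
\begin{align}
e&=K+W_0+G+W+u+K_A+G_A~,\nonumber\\
p&=K+W_0-\tfrac13(G+W)-u+\tfrac13(K_A+G_A)~.\label{ep}
\end{align}
In terms of the electric field $\bm{\mathcal E}=-\bm A'-\nabla A_0$ and the magnetic field $\bm B=\nabla\times\bm A$, the field equations are:
\begin{equation}
\chi''-\nabla^2\chi+\partial_\chi U=q^2\chi(A_0^2-\bm A^2)~,\qquad
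\bm{\mathcal E}'=\nabla\times\bm B+q^2\chi^2\bm A~,\qquad
\nabla\cdot\bm{\mathcal E}=-q^2\chi^2A_0~.
\end{equation}
We use them to evaluate the time derivatives of $(\chi-\chi_0)\chi'$ and $\bm A\cdot\bm{\mathcal E}$. Averaging the results yields:
\begin{equation}
K=G+u-D~,\qquad K_A+W_0=G_A+W~,\qquad
D\equiv-\av{y^3(2+y)+\tfrac12y(1+y)(Z-Z_0)}~.\label{virial}
\end{equation}
The errors in these relations are of order $\sqrt\kappa\,e$. Indeed, Eq.~(\ref{hyp}) gives $\av{y^2}\le e$ and $\av Z\le4W+2S\le6e$, so that the two differentiated quantities are of order $E/\mu$. Moreover, $|\chi_0'\av{\chi'}|\le3\kappa E$, and $E$ is nearly constant over the averaging time because $|E'|=\gamma\mu^2|\av{\chi^2}-\chi_0^2|\le4\kappa\mu E$.

Substituting Eq.~(\ref{virial}) into Eq.~(\ref{ep}), we obtain:
\begin{equation}
p+D=\tfrac23(G+W_0+G_A)\ge0~,\qquad e+D\ge2u+W+W_0~.\label{pD}
\end{equation}
Next we apply the Cauchy--Schwarz inequality to $D$. We pair $y^2$ with $|y(2+y)|$ in its first term, and $|y|\sqrt{Z+Z_0}$ with $\frac12|1+y|\sqrt{Z+Z_0}$ in its second:
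\begin{equation}
D^2\le S\left[u+\tfrac12(W+W_0)\right]\le\tfrac12S\,(e+D)~.\label{CS}
\end{equation}
If $p<0$, then $d=D/e$ satisfies $d\ge-w>0$ and $2d^2/(1+d)\le S/e\le\beta e$. Since $2d^2/(1+d)$ is increasing, we conclude that in all cases:
\begin{equation}
w\ge-z~,\qquad\mbox{where}\quad\frac{2z^2}{1+z}=\beta e~,\quad 0\le z<1~.\label{wbound}
\end{equation}

The differential form of Eq.~(\ref{sum}) is $d\ln e/d\ln\mu=-3(1+w)$, which is thus at most $-3(1-z)$. To integrate this inequality, let $C(z)=(1+z)^{1/2}(1-z)^{-3/2}$ and note that:
\begin{equation}
\frac{d\ln e}{dz}=\frac{2+z}{z(1+z)}~,\qquad\frac{d\ln C}{dz}=\frac{2+z}{1-z^2}~,\qquad
\frac{d\ln(eC)}{d\ln e}=\frac1{1-z}~.
\end{equation}
It follows that $d\ln(eC)/d\ln\mu\le-3$, so that {\it the quantity $\mu^3e\,C(z)$ cannot increase}. No restriction has been placed on the momentum spectrum or on number-changing processes. Using $C\ge1$ at late times and $e\le1$ initially, we arrive at:
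\begin{equation}
\A\le\frac{(1+z_\beta)^{1/2}}{(1-z_\beta)^{3/2}}~,\qquad z_\beta=\frac{\beta+\sqrt{\beta^2+8\beta}}{4}~.\label{Abeta}
\end{equation}

The range $\beta<1$ cannot be enlarged. The solution $\chi\equiv0$, balanced on top of the barrier, has $S=e=1$ and $w=-1$, and its $\mu^3e$ grows without limit. By contrast, weakly interacting waves with random phases lie far below this threshold. If the scalar waves carry an energy $e_s$, then $\av{y^2}\le e_s/8$ and $\av{Z+Z_0}\le2(e-e_s)$. Gaussian statistics give:
\begin{equation}
S\le\tfrac{3}{64}e_s^2+\tfrac14e_s(e-e_s)\le\tfrac1{13}e^2~.
\end{equation}
The Gaussian values $\beta=3/64$ for the real field and $\beta=1/13$ for the gauged one lead to $\A<1.42$ and $\A<1.6$, respectively. For $\beta=1/3$, more than four times the larger value, we have $z_\beta=1/2$ and $\A\le2\sqrt3<3.5$.

We have not derived Eq.~(\ref{hyp}) from the initial conditions. It is motivated by lattice studies, in which the field gathers near its minima within one oscillation \cite{Felder}. For prompt reheating, about $10^6(m_\phi/\mathrm{keV})$ further oscillations take place before the condition is first used.

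Let us now turn to the lifetime. Below the electron threshold, the decay width is \cite{Fradette}:
\begin{equation}
\frac1{\tau_\phi}=\frac{\epsilon^2\alpha_{QED}^2F^2m_\phi^3}{256\pi^3\mathrm v^2}
=\frac{\alpha_{QED}^2F^2m_\phi^5}{512\pi^3m_h^4}\,\frac{g^4}{\lambda_\phi}~.\label{width}
\end{equation}
We use the value $F=50/27$ of Ref.~\cite{Fradette}, which accounts for the light quarks through meson loops. It gives a lifetime about four times longer than the free-quark value $F=11/3$ used in Ref.~\cite{CRB1}. Let $f$ be the fraction of DM made of $\phi$ particles, with $\rho_{DM}/s=4.37\times10^{-10}$ GeV \cite{Planck}. Since $m_\phi=g\mathrm v$, Eq.~(\ref{yield}) implies:
\begin{equation}
\frac{g^4}{\lambda_\phi}\ge6.9\times10^{-9}\,\frac f\A~,\qquad
\epsilon\ge9.2\times10^{-13}\left(\frac{m_\phi}{\mathrm{keV}}\right)\sqrt{\frac f\A}~.\label{couplings}
\end{equation}
Combining this with Eq.~(\ref{width}) removes all the dark couplings:
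\begin{equation}
f\,\tau_\phi\le\frac{80\sqrt3\,\pi\,\mathrm v\,m_h^4}{g_*\,\alpha_{QED}^2F^2\,(\rho_{DM}/s)}\,\frac{\A}{m_\phi^5}
\simeq1.2\times10^{26}\,\A\left(\frac{7\,\mathrm{keV}}{m_\phi}\right)^5\left(\frac{50/27}{F}\right)^2\mathrm{s}~,\label{main}
\end{equation}
with equality for the real field. The factor $\A$ is given by Eq.~(\ref{hom}) for a homogeneous field, and is otherwise bounded by Eq.~(\ref{A1}) or Eq.~(\ref{Abeta}). The resulting limits do not depend on $\xi$, $q$, the scale of inflation or the reheating temperature. At the same $F$, the lifetime is shorter than for $x_{DM}=0.5$ by a factor of at least $185/\A$.

The lifetime used in Ref.~\cite{CRB1} to explain the 3.5 keV line is $(6-9)\times10^{27}$ s. For $f=1$ this requires $\A\gtrsim50$, which is impossible for a homogeneous field or one with non-negative pressure. By Eq.~(\ref{Abeta}), it is also impossible for any field satisfying Eq.~(\ref{hyp}) with $\beta\le0.85$. The benchmark $g=3\times10^{-8}$, $\lambda_\phi=4\times10^{-20}$ of that work gives only $f\le0.003\,\A$.

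More generally, an X-ray search sets a limit $\tau_\phi/f\ge\tau_{lim}$. Equation~(\ref{main}) converts it into a limit on the fraction or, if $f=1$, on the mass:
\begin{equation}
f\le0.11\left(\A\,\frac{10^{28}\,\mathrm s}{\tau_{lim}}\right)^{1/2}\left(\frac{7\,\mathrm{keV}}{m_\phi}\right)^{5/2}~,\qquad
m_\phi\le2.9\left(\A\,\frac{10^{28}\,\mathrm s}{\tau_{lim}}\right)^{1/5}\mathrm{keV}~.\label{limits}
\end{equation}
A 3.5 keV line of the reported strength thus requires $f\lesssim0.14\sqrt\A$. For $\A\simeq1$ and illustrative sensitivities $\tau_{lim}=10^{28}-10^{29}$ s, the scalar can be all of the DM only for masses below $2-3$ keV. This is the lower end of the range searched with eROSITA in Ref.~\cite{eROSITA}, which makes soft X-rays the natural probe of the model.

Fragmentation may well make the signal stronger still. In lattice studies of quartic fields, turbulence raises the typical momentum as $\eta^{1/5}$ \cite{Micha}. If this continues until the crossover, the waves enter it with $w\simeq1/3$, and Eq.~(\ref{sum}) suggests $\A\sim(\mu_i/aH)^{-1/5}$, a few times $10^{-2}$. This is only an estimate and is not used above. We have not established a lower bound on $\A$ for a fragmented field.

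The plasma was treated as a fixed background, and we can check this at $m_\phi=7$ keV and $g^4/\lambda_\phi\simeq7\times10^{-9}$. The relative shift of the squared Higgs mass is $g^2\phi_0^2/m_h^2\sim10^{-8}$. The damping rate, of order $g^4\phi_0^2/T$ at electroweak temperatures, is about $10^{-7}H$. Freeze-in through mixing gives $n_\phi/s\lesssim5\times10^{11}\epsilon^2\simeq2\times10^{-11}$ \cite{Fradette}, and Higgs decays into pairs give less. The main uncertainty in the coefficient of Eq.~(\ref{yield}) comes from the leading-order Higgs variance. Replacing $T^2/6$ by $cT^2$ multiplies it by $(6c)^{3/2}$. The first correction, due to the thermal Higgs mass, lowers $c$, whereas a factor of 50 would need $c>2$.

It remains to consider the defects formed when the symmetry breaks. They are included in Eq.~(\ref{sum}), but we left them out in deriving Eq.~(\ref{Abeta}), where $y$ is to be measured from the local minimum. In the gauged model, a scaling string network has a conformal energy density of order $\chi_0^2(aH)^2$, up to a logarithm. This is a fraction of order $\kappa^2$ of $E$ and is negligible.

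In the real model, the domain walls have a tension $\sigma=\frac23m_\phi\phi_0^2\simeq(200\,\mathrm{GeV})^3(\mathrm{keV}/m_\phi)$ for the same ratio of couplings, and must be removed by a bias, as proposed in Ref.~\cite{CRB1}. Suppose that a scaling network with density $\sim\sigma H$ turns entirely into $\phi$ particles at rest, at a temperature $T_d$. Since $\sigma$ and the yield in Eq.~(\ref{yield}) are both proportional to $1/\lambda_\phi$, this adds to $\A$ an amount:
\begin{equation}
\Delta\A\sim2\left(\frac{\mathrm{keV}}{m_\phi}\right)\left(\frac{\mathrm{MeV}}{T_d}\right)\left(\frac{10.75}{g_*(T_d)}\right)^{1/2}~.
\end{equation}
Walls that disappear before nucleosynthesis therefore do not affect our conclusion at 7 keV. Longer lifetimes could result from much later wall decay, a large population produced by the inflaton or a first-order electroweak transition. Each of these lies outside our assumptions and brings a further parameter into the prediction.

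In summary, we have computed the oscillation amplitude of scale-invariant Higgs-portal DM for a homogeneous field, and bounded it for an inhomogeneous one under the condition in Eq.~(\ref{hyp}). The abundance is set by the energy released in thermal symmetry breaking, and the crossover is too slow to increase the number of particles substantially. The relation between mass and lifetime then becomes the upper bound in Eq.~(\ref{main}), which contains no adjustable amplitude. Under these conditions, a 7 keV scalar making up all of the DM would be far brighter than the reported line, and every lighter mass in our range has a minimum photon flux against which the model can be tested.

\end{document}
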